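# The Michael–Simon inequality for hypersurfaces in Carnot groups: counterexamples, a correction, and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Montefalcone's paper arXiv:0910.5656 is an isoperimetric inequality for hypersurfaces in Carnot groups. It cannot be proved as stated: we show that it is false in the first Heisenberg group, even for smooth embedded tori. We prove a corrected inequality in every Carnot group under the same hypotheses, and show that none of its three corrections can be omitted. The proof uses the divergence theorem, one explicit kernel and Fubini's theorem.

## 1. Statements

### Notation

Let $\mathbb G$ be a Carnot group of dimension $n\ge3$, with Lie algebra $V_1\oplus\dots\oplus V_k$, dilations $\delta_\tau$, homogeneous dimension $Q$ and a fixed homogeneous distance. Put $h=\dim V_1$, so $h\ge2$.

Fix a graded left-invariant frame $X_1,\dots,X_n$, with $X_a\in V_{d(a)}$, and the Riemannian metric that makes it orthonormal. Let $P_i$ be the projection onto $V_i$, with $P_{k+1}=0$. We use exponential coordinates $z$. The Riemannian volume is then Lebesgue measure, and $\operatorname{div}X_a=0$. Constants $C$ depend only on these data.

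Let $S$ be a compact $C^2$ hypersurface with $C^1$ boundary, possibly empty. Write $\nu$ for a unit normal, $\nu_a=\langle\nu,X_a\rangle$, and $\eta$ for the outer conormal. Let $\sigma$ and $\sigma'$ be the Riemannian measures on $S$ and $\partial S$. Set

$$
\mu=|P_1\nu|\,\sigma,\qquad M=\mu(S),\qquad \rho=\tfrac12\operatorname{diam}S,\qquad C_S=\{P_1\nu=0\}.
$$

Thus $\mu$ is the horizontal perimeter and $C_S$ is the characteristic set. The diameter is taken in the homogeneous distance.

Off $C_S$, the horizontal normal is $e=P_1\nu/|P_1\nu|=\sum_{j\le h}e_jX_j$. The horizontal mean curvature is $H=-\operatorname{div}e$, where $e$ is extended using a local defining function. All integrals with respect to $\sigma$ and $\sigma'$ are taken off $C_S$.

Let $T^iS=TS\cap(V_1\oplus\dots\oplus V_i)$, and let $\eta_i$ be the component of $\eta$ in the orthogonal complement of $T^{i-1}S$ in $T^iS$. Define

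$$
\mathcal A=\sum_{i=1}^k\rho^{i-1}\int_S|H|\,|P_i\nu|\,d\sigma,\qquad
\mathcal B=\sum_{i=1}^k\rho^{i-1}\int_{\partial S}|P_1\nu|\,|\eta_i|\,d\sigma'.
$$

The main theorem of [M1, §7] asserts that

$$
M^{\frac{Q-2}{Q-1}}\le C(\mathcal A+\mathcal B),\qquad\text{with $C$ independent of $S$.}\tag{M}
$$

In [M1] the integrands are written using $\varpi_i=P_i\nu/|P_1\nu|$, $\chi_i=\eta_i/|\eta_1|$ and $\sigma_H^{n-2}=|P_1\nu||\eta_1|\sigma'$. We have cancelled the denominators and absorbed the fixed coefficients $ic_i$ into $C$.

### Previous work

In Euclidean space, (M) is due to Michael and Simon [MS] and Allard [A]. Brendle [B] found the sharp constant.

Montefalcone's argument in [M1] combines a first variation formula, a blow-up theorem, a coarea formula, a monotonicity inequality and Vitali's covering lemma. He later stated a revised inequality [M2], which for closed hypersurfaces reads $M^{(Q-2)/(Q-1)}\le C\int|H|\,d\mu$. The ellipsoids of Fogagnolo, Pinamonti and Verzellesi [FPV, Theorem 1.6] show that this fails in $\mathbb H^1$. Their result does not settle (M), since $\int|H|\,d\mu$ is only the first term of $\mathcal A$.

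Danielli, Garofalo and Nhieu [DGN] proved monotonicity of the perimeter for graphical strips in $\mathbb H^1$. Anisotropic Michael–Simon inequalities were recently proved in [DP, FT, DGPR]. These concern positive, translation-invariant integrands, so they do not cover $|P_1\nu|$.

I know of no earlier counterexample to (M), and of no earlier proof of Theorem 2 below.

### New results

**Theorem 1.** *Inequality (M) is false in $\mathbb H^1$. It fails for smooth embedded tori. It also fails for discs with $H=0$ and no characteristic points.*

To state the correction, put $\beta=|P_1\nu|\,\eta-\langle e,\eta\rangle\,\nu$ on $\partial S\setminus C_S$, and

$$
E_i=\int_S\big(|H|\,|P_i\nu|+|P_{i+1}\nu|\big)\,d\sigma+\int_{\partial S}|P_i\beta|\,d\sigma'+\mathbf 1_{\{i\ge2\}}\,\mathscr H^{n-2}(C_S).
$$

Here $\mathscr H^{n-2}$ is Riemannian Hausdorff measure.

**Theorem 2.** *For every $\mathbb G$ and $S$ as above, with $\ell=\min\{\rho,M^{1/(Q-1)}\}$,*

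$$
M^{\frac{Q-2}{Q-1}}\le C\sum_{i=1}^k\ell^{\,i-1}E_i.\tag{1}
$$

*In particular,*

$$
M^{\frac{Q-2}{Q-1}}\le C(\mathcal A+\mathcal B'+\mathcal V+\mathcal C),\tag{2}
$$

*where*

$$
\mathcal B'=\sum_{i\ge1}\rho^{i-1}\!\int_{\partial S}|P_i\beta|\,d\sigma',\qquad
\mathcal V=\sum_{i\ge2}\rho^{i-2}\!\int_S|P_i\nu|\,d\sigma,\qquad
\mathcal C=\sum_{i=2}^k\rho^{i-1}\mathscr H^{n-2}(C_S).
$$

*In $\mathbb H^1$, inequality (2) becomes false if $\mathcal C$ is deleted, if $\mathcal V$ is deleted, or if $\mathcal B'$ is replaced by $\mathcal B$.*

For $k=1$, (1) is the Michael–Simon inequality for hypersurfaces. We also recover (M) itself when the normal is not too vertical.

**Corollary 3.** *Suppose that $\mathscr H^{n-2}(C_S)=0$ and that, for some $\Lambda\ge1$ and all $i\ge2$,*

$$
\rho^{i-1}\int_S|\varpi_i|\,d\mu\le\Lambda M,\qquad
\max\{1,\rho^{i-1}\}\,|\varpi_i|\le\Lambda\ \text{ on }\partial S\setminus C_S.
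$$

*Then (M) holds with constant $C\Lambda^2$.*

I do not decide whether (M) holds without these restrictions in particular other groups, such as $\mathbb H^2$.

The main simplification is to abandon the group dilations when comparing scales. We give weight 2 to the horizontal coordinates and weight 3 to all the others. The Euclidean computation of [A, MS] then goes through with an integrable error. The resulting dimension is the wrong one, but a single group dilation at the end restores the exponent.

## 2. Integration by parts

For a smooth vector field $W$ on $\mathbb G$, define on $S\setminus C_S$

$$
U_W=|P_1\nu|\,W-\langle W,\nu\rangle\,e,\qquad U_a=U_{X_a}.
$$

This field is tangent to $S$, does not depend on the sign of $\nu$, and satisfies $\langle U_W,\eta\rangle=\langle W,\beta\rangle$. The following identity is a form of the first variation formula (compare [M2]):

$$
\operatorname{div}_SU_W=|P_1\nu|\operatorname{div}W+H\langle W,\nu\rangle+\sum_{j\le h}e_j\langle[W,X_j],\nu\rangle.\tag{3}
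$$

To prove it, take a local $C^2$ defining function $f$ with $\nu=\nabla f/|\nabla f|$. Put $b=|P_1\nabla f|$, $e=P_1\nabla f/b$ and $Y=bW-(Wf)e$. Since $Wb=\sum_je_jWX_jf$,

$$
\operatorname{div}Y=b\operatorname{div}W+H\,Wf+\sum_je_j[W,X_j]f.
$$

Also $Yf\equiv0$. Differentiating this along $\nu$ gives $\langle\nabla_\nu Y,\nu\rangle=-Y(|\nabla f|)/|\nabla f|$. Hence $\operatorname{div}_S(Y/|\nabla f|)=(\operatorname{div}Y)/|\nabla f|$, which is (3).

**Lemma 4.** *If $E_{d(a)}<\infty$, then for every $\phi\in C^1(\mathbb G)$,*

$$
\Big|\int_SU_a\phi\,d\sigma\Big|\le CE_{d(a)}\max_S|\phi|.
$$

*Proof.* Let $i=d(a)$. By (3), $|\operatorname{div}_SU_a|\le|H||P_i\nu|+C|P_{i+1}\nu|$. Let $\zeta:S\to[0,1]$ be Lipschitz and vanish near $C_S$. The divergence theorem for $\zeta\phi U_a$ gives

$$
\Big|\int_S\zeta\,U_a\phi\,d\sigma\Big|\le\Big(CE_i+\int_S|U_a\zeta|\,d\sigma\Big)\max_S|\phi|.
$$

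It suffices to find such functions $\zeta_\varepsilon$, tending to 1 off $C_S$, with $\limsup_{\varepsilon\to0}\int|U_a\zeta_\varepsilon|\,d\sigma\le CE_i$. Put $\psi(t)=\min\{1,(t-1)_+\}$.

If $i=1$, take $\zeta_\varepsilon=\psi(|P_1\nu|/\varepsilon)$. The function $|P_1\nu|$ is Lipschitz, say with constant $L$, and $|U_a|\le2|P_1\nu|$. Therefore

$$
\int_S|U_a\zeta_\varepsilon|\,d\sigma\le4L\,\sigma\{0<|P_1\nu|\le2\varepsilon\}\longrightarrow0.
$$

If $i\ge2$, cover the compact set $C_S$ by finitely many Riemannian balls $B(p_l,r_l)$ with

$$
p_l\in C_S,\qquad r_l<\varepsilon,\qquad \sum_lr_l^{n-2}\le C\mathscr H^{n-2}(C_S)+\varepsilon.
$$

Take $\zeta_\varepsilon=\min_l\psi(\operatorname{dist}(\cdot,p_l)/r_l)$, or $\zeta_\varepsilon=1$ if $C_S$ is empty. Once $\varepsilon$ is small enough, depending on $S$, we have $\sigma(S\cap B(p_l,2r_l))\le Cr_l^{n-1}$. Thus

$$
\int_S|\nabla_S\zeta_\varepsilon|\,d\sigma\le C\big(\mathscr H^{n-2}(C_S)+\varepsilon\big).\tag{4}
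$$

Since $|U_a|\le2$, this finishes the proof. ∎

## 3. Proof of the corrected inequality

**Proposition 5.** *Suppose that the finite numbers $F_1,\dots,F_k$ satisfy*

$$
\Big|\int_SU_a\phi\,d\sigma\Big|\le F_{d(a)}\max_S|\phi|,\qquad\int_S|P_{i+1}\nu|\,d\sigma\le F_i\tag{5}
$$

*for all $a$, $i$ and $\phi\in C^1(\mathbb G)$. Then $M\le C\sum_iM^{i/(Q-1)}F_i$.*

*Proof.* Assume $M>0$. By the Riesz representation theorem there are signed measures $\lambda_a$ on $S$ with $\int U_a\phi\,d\sigma=\int\phi\,d\lambda_a$ and $|\lambda_a|(S)\le F_{d(a)}$. Put

$$
\lambda=\sigma|_{S\setminus C_S}+\sum_a|\lambda_a|,\qquad\text{so that}\qquad\lambda(S)\le M+C\sum_iF_i.
$$

Write $z=(z',z'')\in\mathbb R^h\times\mathbb R^{n-h}$. Let $w_a=2$ for $a\le h$ and $w_a=3$ for $a>h$, and let $m=\sum_aw_a-2$. Fix a smooth nonincreasing function $g$, equal to 1 on $[0,\frac14]$ and to 0 on $[1,\infty)$. For $0<s\le1$ define

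$$
\|z\|_s^2=\frac{|z'|^2}{s^4}+\frac{|z''|^2}{s^6},\qquad B_s=\{\|z\|_s<1\},
$$

$$
K_s(z)=s^{-m}g(\|z\|_s^2),\qquad u_s(x)=\int_SK_s(x^{-1}y)\,d\mu(y).
$$

**Step 1: almost monotonicity.** We claim that

$$
-\partial_su_s(x)\le Cs^{-m}\lambda(xB_s).\tag{6}
$$

By left invariance, take $x=0$. The functions $\phi_a=w_az_aK_s$ vanish outside $B_s$ and satisfy

$$
|\phi_a|\le Cs^{2-m},\qquad|\partial_b\phi_a|\le Cs^{w_a-w_b-m}.
$$

The coefficients of $X_b-\partial_b$ are polynomials vanishing at 0, so they are $O(s^2)$ on $B_s$. Any two weights differ by at most 1, so

$$
X_b\phi_a=\partial_b\phi_a+O(s^{1-m}).
$$

Moreover $\partial_j\phi_a=O(s^{1-m})$ for $j\le h<a$, and $\nu_a=|P_1\nu|e_a$ for $a\le h$. Consequently

$$
\sum_aU_a\phi_a=|P_1\nu|\Big(\sum_a\partial_a\phi_a-\sum_{a,j\le h}e_ae_j\,\partial_j\phi_a\Big)+O(s^{1-m})\mathbf 1_{B_s}.
$$

Direct differentiation gives

$$
\sum_a\partial_a\phi_a=2K_s-s\,\partial_sK_s,
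$$

$$
\sum_{a,j\le h}e_ae_j\,\partial_j\phi_a=2K_s+4s^{-m-4}g'(\|z\|_s^2)\Big(\sum_{j\le h}e_jz_j\Big)^2\le2K_s.
$$

Hence

$$
-s\,(\partial_sK_s)\,|P_1\nu|\le\sum_aU_a\phi_a+Cs^{1-m}\mathbf 1_{B_s}.
$$

Integrating against $\sigma$ and using $|\int\phi_a\,d\lambda_a|\le Cs^{2-m}\lambda(B_s)$ proves (6).

**Step 2: the limit at $s=0$.** For $x\in S\setminus(C_S\cup\partial S)$, and thus for $\mu$-almost every $x$,

$$
\lim_{s\to0}u_s(x)=\omega:=\int_{\mathbb R^{n-1}}g(|\xi|^2)\,d\xi>0.\tag{7}
$$

Indeed, take $x=0$ and rotate the basis of $V_1$ so that $e(0)=X_1$. This does not change $K_s$. Near 0, $S$ is a $C^2$ graph $z_1=G(z_2,\dots,z_n)$, with $G(0)=0$ and $\partial_jG(0)=0$ for $2\le j\le h$. On this graph,

$$
d\mu=|P_1\nabla(z_1-G)|\,dz_2\cdots dz_n,
$$

and the density equals 1 at the origin. Substitute $z_a=s^{w_a}\xi_a$ for $a\ge2$. The Jacobian is $s^m$. For $|\xi|\le1$ we have $G=O(s^3)$, so $\|z\|_s^2\to|\xi|^2$. This gives (7).

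**Step 3: points of low density carry little mass.** There is $s_0>0$, independent of $S$, such that for $s\le s_0$ and all $y$,

$$
\mu\{x:\ y\in xB_s,\ u_s(x)<\omega\}\le Cs^m.\tag{8}
$$

Since $B_s^{-1}=B_s$, this set lies in $yB_s$. The set $B_s$ is the unit ball of a Euclidean norm, so it splits into at most $C$ Borel pieces $A$ of $\|\cdot\|_s$-diameter at most $\frac14$. For $z,\tilde z\in A$, the Baker–Campbell–Hausdorff formula gives

$$
z^{-1}\tilde z=\tilde z-z+(0,O(s^4)),\qquad\text{so}\qquad\|z^{-1}\tilde z\|_s\le\tfrac14+Cs\le\tfrac12.
$$

If $yA$ contains a point $x$ with $u_s(x)<\omega$, it follows that $s^{-m}\mu(yA)\le u_s(x)<\omega$. Summing over these pieces proves (8).

**Step 4: integration.** Apply (6) and (7) to the locally Lipschitz function $t\mapsto\min\{u_t(x),\omega\}$. For $s\le s_0$ and $\mu$-almost every $x$, we obtain

$$
\omega\le u_s(x)+C\int_0^st^{-m}\lambda(xB_t)\,\mathbf 1_{\{u_t(x)<\omega\}}\,dt.
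$$

Integrate against $\mu$, using $u_s\le s^{-m}M$, Fubini's theorem and (8). This gives

$$
\omega M\le s^{-m}M^2+C_0\,s\Big(M+\sum_iF_i\Big),\tag{9}
$$

with $C_0$ independent of $S$.

**Step 5: scaling.** The dilation $\delta_\tau$ multiplies $\nu_a\,d\sigma=(\iota_{X_a}\mathrm{vol})|_S$ by $\tau^{Q-d(a)}$. In particular it preserves the coefficients $e_j$. Also $X_a(\phi\circ\delta_\tau)=\tau^{d(a)}(X_a\phi)\circ\delta_\tau$.

It follows that $\delta_\tau S$ has perimeter $\tau^{Q-1}M$ and satisfies (5) with the numbers $\tau^{Q-1-i}F_i$. The inequality to be proved is therefore invariant under dilations.

Fix $s\le s_0$ with $C_0s\le\omega/4$, and dilate so that $M=\omega s^m/4$. Then (9) gives $2M\le\sum_iF_i$. Since $M$ is now a constant independent of $S$, this is the desired inequality. ∎

**Proof of (1) and (2).** We may assume that all $E_i$ are finite. By Lemma 4, (5) holds with $F_i=CE_i$. If $\ell=M^{1/(Q-1)}$, then (1) is Proposition 5.

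Otherwise $\rho<M^{1/(Q-1)}$. Translate so that $0\in S$. Then $|z_j|\le C\rho$ on $S$ for $j\le h$, and $\sum_{j\le h}U_jz_j=(h-1)|P_1\nu|$. Lemma 4 gives

$$
M\le C\rho E_1\le CM^{1/(Q-1)}E_1,
$$

so (1) holds again. Inequality (2) follows from $\ell\le\rho$. ∎

Integrating a function of a mollified density across scales, as in Step 4, is also the strategy of the entropy argument in [DGPR]. No result from that paper is used here.

**Proof of Corollary 3.** Assume $\mathcal A<\infty$. If $d(a)=i$, then $U_a\in T^iS$, and $X_a\perp\eta_j$ for $j<i$. Therefore

$$
|\langle X_a,\beta\rangle|=|\langle U_a,\eta\rangle|\le|P_1\nu|\Big(|\eta_i|+|\varpi_i|\sum_{j\le i}|\eta_j|\Big).
$$

For $i\ge2$ and $1\le j\le i$, the hypothesis gives $\rho^{i-j}|\varpi_i|\le\Lambda$. For $i=1$ we have $|\varpi_1|=1$. Hence $\mathcal B'\le C\Lambda\mathcal B$.

Translate so that $0\in S$, and let $Z$ be the generator of the dilations. Then $\operatorname{div}Z=Q$ and $[Z,X_j]=-X_j$ for $j\le h$. By homogeneity, $|P_iZ|\le C\rho^i$ on $S$. Formula (3) becomes

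$$
\operatorname{div}_SU_Z=(Q-1)|P_1\nu|+H\langle Z,\nu\rangle.
$$

Integrate this with the cutoffs from (4), whose error now tends to zero. We get $M\le C\rho(\mathcal A+\mathcal B')$. Thus

$$
\mathcal V\le k\Lambda M/\rho\le C\Lambda(\mathcal A+\mathcal B').
$$

Since $\mathcal C=0$, the corollary follows from (2). ∎

## 4. Counterexamples

We now prove Theorem 1 and the last assertion of Theorem 2.

Write $\mathbb H^1=\mathbb R^3$, with orthonormal frame

$$
X=\partial_x-\tfrac y2\partial_t,\qquad Y=\partial_y+\tfrac x2\partial_t,\qquad T=\partial_t.
$$

The contact form is $\theta=dt-\frac12(x\,dy-y\,dx)$, and the metric is $dx^2+dy^2+\theta^2$. Here $Q=4$, so the left side of (M) is $M^{2/3}$. All homogeneous distances are comparable, so the choice of distance does not matter. Let $J$ be the rotation with $JX=Y$ and $JY=-X$.

We use two elementary facts.

**(a)** If $e=\cos\alpha\,X+\sin\alpha\,Y$, then $\operatorname{div}e=(Je)\alpha$. The vector $Je$ spans $T^1S$. Hence $H=0$ on a surface ruled by horizontal straight lines.

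**(b)** The norm of $\theta|_{TS}$ is $|P_1\nu|$, and $U_T$ is a unit tangent vector orthogonal to $Je$. Also $P_1\beta=|P_1\nu|\eta_1$. It follows that

$$
\mathcal B=\int_{\partial S}|\theta|+\rho\int_{\partial S}|P_1\nu||\eta_2|\,d\sigma'
\ \le\ \int_{\partial S}|\theta|+\rho\int_{\partial S}|\eta_2|\,d\sigma'=\mathcal B'.
$$

### 4.1 Thin tori: the term $\mathcal C$ is needed

We use the standard neighbourhood of a Legendrian knot (see [G]), constructed explicitly. The curve

$$
u\mapsto\big(\sin u,\ \sin2u,\ \cos u-\tfrac13\cos^3u\big)
$$

is closed and regular. It is horizontal, since $dt$ and $\frac12(x\,dy-y\,dx)$ both equal $-\sin^3u\,du$. It is embedded, since the only double point of its planar projection occurs at $u=0,\pi$, where $t=\pm\frac23$.

Parametrize it as $(\gamma(s),t(s))$, with $s$ the arclength of the plane curve $\gamma$. Let $N$ be the positively oriented unit normal of $\gamma$, and $\kappa$ its curvature. Define

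$$
\Phi(s,v,q)=\Big(\gamma+vN,\ \ t(s)+q+\tfrac v2\det(\gamma,N)\Big).
$$

This is a diffeomorphism from a neighbourhood of the circle $\{v=q=0\}$ onto a neighbourhood of the curve. From $N'=-\kappa\gamma'$ and $t'=\frac12\det(\gamma,\gamma')$ we obtain

$$
\Phi^*\theta=dq+p\,ds,\qquad p=v-\tfrac12\kappa v^2.
$$

Use $(s,p,q)$ as coordinates on a fixed small compact neighbourhood, and put

$$
S_\varepsilon=\{p^2+q^2=\varepsilon^2\}.
$$

For small $\varepsilon$ these are smooth embedded tori of bounded diameter.

The field $R=\partial_s+q\,\partial_p-p\,\partial_q$ is smooth, nowhere zero, horizontal, and tangent to every $S_\varepsilon$. Off the characteristic set we therefore have $e=\pm JR/|R|$, with locally constant sign. Hence

$$
|H|=\big|\operatorname{div}(JR/|R|)\big|=O(1),\qquad\text{uniformly in }\varepsilon.
$$

Write $p=\varepsilon\cos\alpha$ and $q=\varepsilon\sin\alpha$. The induced metric is uniformly comparable to $ds^2+\varepsilon^2d\alpha^2$, and

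$$
\theta|_{TS_\varepsilon}=\varepsilon\cos\alpha\,(d\alpha+ds).
$$

Thus $\sigma(S_\varepsilon)\asymp\varepsilon$ and $|P_1\nu|\asymp|\cos\alpha|$. We conclude that

$$
M^{2/3}\asymp\varepsilon^{2/3},\qquad\mathcal A+\mathcal V=O(\varepsilon),\qquad\mathcal B=\mathcal B'=0.
$$

As $\varepsilon\to0$, this contradicts (M). It also contradicts (2) with $\mathcal C$ deleted.

### 4.2 Flat ellipses: $\mathcal B'$ cannot be replaced by $\mathcal B$

For small $a>0$, let

$$
S=\{t=0,\ x^2/a^2+y^2/a^4\le1\}.
$$

The radial lines are horizontal, so $H=0$. The only characteristic point is the origin. Hence $\mathcal A=\mathcal C=0$. Moreover,

$$
d\mu=\tfrac12\sqrt{x^2+y^2}\,dx\,dy,\qquad|P_2\nu|\,d\sigma=dx\,dy.
$$

Thus $M\ge\frac12\int_S|x|\,dx\,dy=\frac23a^4$ and $\mathcal V=\pi a^3$.

We also have $\int_{\partial S}|\theta|=\pi a^3$, while $\rho$, $\max|P_1\nu|$ and $\sigma'(\partial S)$ are all $O(a)$. By (b),

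$$
\mathcal A+\mathcal B+\mathcal V+\mathcal C=O(a^3),\qquad M^{2/3}\ge(2/3)^{2/3}a^{8/3}.
$$

As $a\to0$, this contradicts (M), even with $\mathcal V$ and $\mathcal C$ added to its right side.

### 4.3 Helicoidal strips: the term $\mathcal V$ is needed

Consider the helicoid $\Psi(u,v)=(u\cos v,\,u\sin v,\,v/2)$, a known area-stationary surface [RR]. We have

$$
\Psi^*\theta=\tfrac12(1-u^2)\,dv,
$$

and the induced metric is $du^2+\frac14(1+u^2)^2dv^2$. The $u$-lines are horizontal straight lines, so $H=0$. Also $d\mu=\frac12|1-u^2|\,du\,dv$.

For $L\ge2$ put $b=1-1/L$. Let $S$ be the image under $\Psi$ of the closed Euclidean $b$-neighbourhood of the segment $\{0\}\times[0,L]$. This is an embedded disc with $C^1$ boundary and no characteristic points. It satisfies

$$
M\asymp L,\qquad\rho=O(\sqrt L),\qquad\mathcal A=\mathcal C=0.
$$

On the two long sides $\eta=\pm\partial_u$ is horizontal, so $\eta_2=0$. Their total contribution to $\mathcal B'$ is $(1-b^2)L\le2$. The two end caps have bounded length and contribute $O(\sqrt L)$. Therefore

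$$
\mathcal B\le\mathcal B'=O(L^{1/2}),\qquad M^{2/3}\asymp L^{2/3}.
$$

As $L\to\infty$, this contradicts (M). It also contradicts (2) with $\mathcal V$ deleted. This completes the proofs of Theorems 1 and 2. ∎

### 4.4 Where the original argument fails

The three examples correspond to three separate gaps in [M1].

1. **Tori.** In §2.5 of [M1], the first variation formula is extended across $C_S$ with no singular term. But $e$ changes sign across the characteristic curves $\{p=0\}$, and this contributes a term that $H$ does not detect. Such terms appear in [RR].
2. **Ellipses.** The boundary term in that formula uses $|P_1\nu|\eta$ instead of $\beta$. This omission is corrected in [M2].
3. **Helicoids.** The monotonicity inequality in §7.1 of [M1] is asserted only below a radius depending on $S$ and on the point. In §7.2 it is used up to a radius comparable to $M^{1/(Q-1)}$.
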